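\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\operatorname{E}}
\newcommand{\eps}{\varepsilon}

\title{Exponentially Many Trees Have Distinct Graham Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Graham conjectured that a tree is determined by the numbers of vertices in its iterated line graphs. This predicts exponentially many such sequences for trees on $n$ vertices, whereas the lower bound of Cooper, Kay and Swifton is $\exp(\Omega((\log n)^{3/2}))$. We prove that the number of sequences is indeed exponential: it is at least $2^{n-19}n^{-5}$. We also show that two random trees, built piece by piece along a giant branch, have the same sequence only with exponentially small probability. Both results come from determining, up to logarithmic factors, how much an edge far from the vertices of maximum degree contributes to a high iterate of the line graph. The proofs are elementary and combine counting with a supermartingale argument.
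\end{abstract}

\section{Introduction}

A basic question about any invariant of trees is how many trees it can tell apart. In this paper we study this question for an invariant proposed by Graham. The \textit{line graph} $L(G)$ of a graph $G$ has the edges of $G$ as vertices, two of them being adjacent when they share an endpoint. Put $L^0(G)=G$ and $L^{k+1}(G)=L(L^k(G))$, and let $N_k(G)$ be the number of vertices of $L^k(G)$. We call
\begin{equation*}
    N_0(G),\ N_1(G),\ N_2(G),\ \ldots
\end{equation*}
the \textit{Graham sequence} of $G$. Graham's tree reconstruction conjecture (see \cite{GodsilRoyle,CKS}) states that non-isomorphic trees have different Graham sequences.

Let $g_n$ be the number of different Graham sequences of trees on $n$ vertices. By Otter's formula \cite{Otter}, the conjecture would give $g_n\sim Cn^{-5/2}\alpha^n$ with $\alpha\approx 2.955765$. Even exponential growth of $g_n$ has, to our knowledge, been open. The best lower bound that we know of is
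\begin{equation*}
    g_n\geq \exp\left(\Omega\left((\log n)^{3/2}\right)\right),
\end{equation*}
due to Cooper, Kay and Swifton \cite{CKS}, who construct caterpillars from solutions of the Prouhet--Tarry--Escott problem.

Part of our proof resembles an argument that Olsson \cite[Section 4]{Olsson} used to show that two large Galton--Watson trees with bounded degrees are isomorphic with exponentially small probability. Such a tree typically consists of a small piece at the root and one \textit{giant branch}. Two trees can only be isomorphic if their pieces agree and their giant branches are isomorphic. Peeling off one piece after another, one gains a constant factor at every step.

With equality of Graham sequences in place of isomorphism, the obstacle to peeling is that every $N_k$ is a sum of contributions from all over the tree, so a difference in the first piece might be cancelled by later pieces. We overcome this by attaching a small tree of large degree at the root. As $k\to\infty$, successive levels then contribute to $N_k$ on different scales.

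Let $D\geq5$. We say that a tree is \textit{$D$-anchored} if its maximum degree is $D$ and the vertices of degree $D$ induce a star $K$ with four leaves. We call $K$ the \textit{core}. The smallest such tree, the \textit{anchor}, consists of the core and its neighbors and has $5D-3$ vertices. The \textit{depth} of a vertex is its distance to $K$, and $B_h(T)$ is the subtree of $T$ formed by the vertices of depth at most $h$. For $h\geq1$, it is again $D$-anchored.

A \textit{piece} is a finite rooted tree. We describe it by a pair $(F,\ell)$, where $\ell$ is the number of children of the root that are leaves and the \textit{trunk} $F$ is what remains when they are deleted. Let $p$ be a probability distribution on pieces of maximum degree at most $D-3$. To obtain the random tree $\mathcal{T}_m$, take the anchor and a path $u_1,\ldots,u_m$, where $u_1$ is a leaf of the anchor adjacent to the center of $K$ and the other vertices are new. Then identify each $u_i$ with the root of an independent piece with distribution $p$. The result is $D$-anchored, and $u_i$ has depth $i$.

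\subsection{Results}

Our main result is that the number of Graham sequences grows exponentially.

\begin{theorem}
\label{thm:count}
For every $n$, the number of different Graham sequences of trees on $n$ vertices satisfies
\begin{equation*}
    g_n\geq 2^{n-19}n^{-5}.
\end{equation*}
\end{theorem}

Together with Otter's formula, this shows that $\log g_n=\Theta(n)$. We do not prove Graham's conjecture itself, and a gap remains between the bases $2$ and $\alpha$.

For random trees we obtain an analogue of the exponential decay in \cite{Olsson}.

\begin{theorem}
\label{thm:prob}
The probability that two independent copies of $\mathcal{T}_m$ have the same Graham sequence is at most $c^m$, where
\begin{equation*}
    c=\sum_F\max_\ell p(F,\ell).
\end{equation*}
\end{theorem}

Note that $c<1$ as soon as two pieces of positive probability have the same trunk. Both theorems rest on the following comparison, which is what allows us to peel.

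\begin{theorem}
\label{thm:compare}
Let $T$ and $T'$ be $D$-anchored trees. Suppose that, for some $h\geq1$, the tree $B_h(T')$ is isomorphic to a proper subtree of $B_h(T)$. Then $N_k(T')<N_k(T)$ for all sufficiently large $k$.
\end{theorem}

Nothing further is assumed about the vertices of depth larger than $h$. A single additional leaf eventually outweighs everything at greater depth, no matter how many vertices lie there. The reason is that every step away from the core costs a factor of about $k$.

\begin{theorem}
\label{thm:influence}
Let $T$ be a proper subtree of $T'$, where both are $D$-anchored. Let $j$ be the smallest depth of a vertex of $T$ that has a neighbor outside $T$. Then there is a constant $C$ such that, for all sufficiently large $k$,
\begin{equation*}
    k^{1-j}(\log k)^{-C}\leq\frac{N_k(T')-N_k(T)}{N_k(T)}\leq k^{1-j}(\log k)^{C}.
\end{equation*}
\end{theorem}

Here $T$ and $T'$ necessarily have the same core, and $j\geq1$.

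In Section \ref{sec:rec} we derive the recurrences that are used throughout. Theorem \ref{thm:influence} is proved in Sections \ref{sec:upper} and \ref{sec:lower}. We deduce Theorems \ref{thm:compare} and \ref{thm:prob} in Section \ref{sec:peel}, with unary-binary trees as an example in Subsection \ref{subsec:ub}, and we prove Theorem \ref{thm:count} in Section \ref{sec:count}. In Sections \ref{sec:rec}--\ref{sec:lower} the trees are fixed and $k\to\infty$, and all implied constants may depend on the trees.

\section{Recurrences for iterated line graphs}
\label{sec:rec}

Let $G$ be a $D$-anchored tree. We write $V_t=V_t(G)$ for the vertex set of $L^t(G)$ and call its members \textit{elements of level $t$}. Degrees and adjacency, denoted by $\sim$, refer to $L^t(G)$. An element of $V_{t+1}$ is an unordered pair $ab$ of adjacent elements of $V_t$, which we call its \textit{halves}.

If $H$ is a subtree of $G$, then $L^t(H)$ is an induced subgraph of $L^t(G)$, by induction on $t$. Thus, an element of $V_{t+1}(G)$ lies in $V_{t+1}(H)$ exactly when both of its halves lie in $V_t(H)$.

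A \textit{chain} is a sequence $(v_s,\ldots,v_t)$ with $v_r\in V_r$ in which every element is a half of the next. We call $v_t$ its \textit{top}. If $s=0$, we say that the chain has \textit{length} $t$. Every element of $V_t$ is the top of exactly $2^{t-s}$ chains starting at level $s$. A chain with top $v$ can be extended by one step in $\deg v$ ways.

We extend a function $f$ on $V_0$ \textit{additively} to all levels by $f(ab)=f(a)+f(b)$. Then $f(v)$ is the sum of $f(v_0)$ over the $2^t$ chains of length $t$ with top $v$. The most important example is the \textit{deficiency}, given by $\eps(u)=D-\deg u$ for $u\in V_0$. The standard identity $\deg ab=\deg a+\deg b-2$, which also underlies the study of maximum degrees in \cite{HartkeHiggins}, gives
\begin{equation}
\label{eq:degree}
    \deg v=\Delta_t-\eps(v)\quad\text{for }v\in V_t,\qquad\text{where }\Delta_t=2^t(D-2)+2.
\end{equation}
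We have $3\cdot2^t\leq\Delta_t\leq2^tD$ and $0\leq\eps(v)\leq 2^tD$. Moreover, $\eps(v)=0$ for $v\in V_t(K)$, while $\eps(v)\geq1$ for all other elements.

For a function $f$ on $V_0$, let $Af$ be the additive extension of $u\mapsto\sum_{u'\sim u}f(u')$.

\begin{lemma}
\label{lem:neighbors}
Let $f\geq0$ be a function on $V_0$, extended additively. For every $v\in V_t$,
\begin{equation*}
    \sum_{v'\sim v}f(v')\leq(\Delta_t-2)f(v)+Af(v).
\end{equation*}
\end{lemma}

\begin{proof}
Denote the left hand side by $S(v)$. The claim is clear for $t=0$. The neighbors of $ab\in V_{t+1}$ are the pairs $ax$ with $x\sim a$, $x\neq b$, and the pairs $bx$ with $x\sim b$, $x\neq a$. Hence
\begin{equation*}
    S(ab)=S(a)+S(b)+(\deg a-2)f(a)+(\deg b-2)f(b).
\end{equation*}
By \eqref{eq:degree} and the induction hypothesis, this is at most $2(\Delta_t-2)f(ab)+Af(ab)$. Finally, $2(\Delta_t-2)=\Delta_{t+1}-2$.
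\end{proof}

Since $L(K)$ is the complete graph on four vertices, $L^t(K)$ is regular of degree $2^{t-1}+2$ for $t\geq1$. We will compare everything with the quantities
\begin{equation*}
    Z_s=N_s(K)\prod_{r=s}^{k-1}\frac{\Delta_r}{2},\qquad 1\leq s\leq k.
\end{equation*}
They satisfy
\begin{equation}
\label{eq:Z}
    \frac{1}{2D}\leq\frac{Z_{s+1}}{Z_s}=\frac{2^{s-1}+2}{\Delta_s}\leq1.
\end{equation}
In particular, changing $s$ by $O(\log\log k)$ changes $Z_s$ by at most a power of $\log k$.

\section{Upper bound for the contribution of distant edges}
\label{sec:upper}

Let $T$, $T'$ and $j$ be as in Theorem \ref{thm:influence}. In this section, all elements, degrees and deficiencies refer to $T'$. For $v\in V_t$, define the weights
\begin{equation*}
    \phi_t(v)=\exp\left(-\frac{(k-t)\eps(v)}{2^{t+1}D}\right),\qquad
    \psi_t(v)=\exp\left(-\frac{(k-t-1)\eps(v)}{2^{t+1}D}\right).
\end{equation*}
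For a function $F\geq0$ on $V_t$, put
\begin{equation*}
    \langle F\rangle_t=\sum_{v\in V_t}F(v)\phi_t(v).
\end{equation*}
At level $k$ this is an unweighted sum, whereas at low levels the weights suppress everything outside the core.

Let $t<k$. We have $\phi_{t+1}(ab)=\sqrt{\psi_t(a)\psi_t(b)}\leq\frac12(\psi_t(a)+\psi_t(b))$, so that
\begin{equation}
\label{eq:step}
    \langle F\rangle_{t+1}\leq\frac12\sum_{v\in V_t}\psi_t(v)\sum_{v'\sim v}F(vv').
\end{equation}
Furthermore,
\begin{equation}
\label{eq:weights}
    \psi_t(v)\leq2\phi_t(v)\qquad\text{and}\qquad\frac{\deg v+\Delta_t}{2}\,\psi_t(v)\leq\Delta_t\phi_t(v).
\end{equation}
The first inequality follows from $\eps(v)\leq2^tD$. The second follows from
\begin{equation*}
    \frac{\deg v+\Delta_t}{2\Delta_t}=1-\frac{\eps(v)}{2\Delta_t}\leq\exp\left(-\frac{\eps(v)}{2^{t+1}D}\right).
\end{equation*}

We apply \eqref{eq:step} to two kinds of functions. First, let $f_i$ be the additive extension of the indicator of the vertices of depth at least $i$, and put $f_{-1}=f_0$. Then $Af_i\leq Df_{i-1}$ for $i\geq0$. Lemma \ref{lem:neighbors} gives
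\begin{equation*}
    \sum_{v'\sim v}f_i(vv')\leq(\deg v+\Delta_t)f_i(v)+Df_{i-1}(v),
\end{equation*}
so \eqref{eq:step} and \eqref{eq:weights} yield
\begin{equation}
\label{eq:recf}
    \langle f_i\rangle_{t+1}\leq\Delta_t\langle f_i\rangle_t+D\langle f_{i-1}\rangle_t.
\end{equation}

Second, let $\chi$ be the indicator of $V_t(T')\setminus V_t(T)$ at every level $t$. Let $\nu$ be the additive extension of the indicator of the vertices outside $T$. Then $\chi\leq\nu$, and $A\nu\leq Df_j$ by the definition of $j$. If $\chi(v)=1$, the inner sum in \eqref{eq:step} with $F=\chi$ equals $\deg v$. If $\chi(v)=0$, then $\nu(v)=0$, and Lemma \ref{lem:neighbors} bounds the inner sum by
\begin{equation*}
    \sum_{v'\sim v}\nu(v')\leq A\nu(v)\leq Df_j(v).
\end{equation*}
Using \eqref{eq:weights} and $\deg v\leq\Delta_t$, we obtain
\begin{equation}
\label{eq:recchi}
    \langle\chi\rangle_{t+1}\leq\frac{\Delta_t}{2}\langle\chi\rangle_t+D\langle f_j\rangle_t.
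\end{equation}

We start these recurrences at the level
\begin{equation*}
    s=\left\lfloor\log_2\frac{k}{(\log k)^2}\right\rfloor.
\end{equation*}
For $s\leq t\leq k$, normalize by setting
\begin{equation*}
    x_i(t)=\frac{\langle f_i\rangle_t}{2^sN_s(K)\prod_{r=s}^{t-1}\Delta_r},\qquad
    y(t)=\frac{\langle\chi\rangle_t}{N_s(K)\prod_{r=s}^{t-1}(\Delta_r/2)}.
\end{equation*}
Then \eqref{eq:recf} and \eqref{eq:recchi} become
\begin{equation}
\label{eq:normalized}
    x_i(t+1)\leq x_i(t)+\frac{D}{\Delta_t}x_{i-1}(t),\qquad
    y(t+1)\leq y(t)+\frac{2^{t+1}D}{\Delta_t}x_j(t).
\end{equation}

To find the initial values, note that $N_{t+1}(T')\leq N_t(T')\Delta_t/2$. Together with the lower bound in \eqref{eq:Z}, this gives
\begin{equation*}
    \frac{N_s(T')}{N_s(K)}=O((2D)^s)=k^{O(1)}.
\end{equation*}
On the other hand, every $v\in V_s\setminus V_s(K)$ has $\eps(v)\geq1$, so that
\begin{equation*}
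    \phi_s(v)\leq\exp\left(-\frac{(\log k)^2}{4D}\right)
\end{equation*}
for large $k$. Consequently $x_0(s)=1+o(1)$, while $y(s)$ and all $x_i(s)$ with $i\geq1$ tend to zero faster than any power of $k$.

Since $\sum_{t\geq s}D/\Delta_t=O(2^{-s})$, the first inequality in \eqref{eq:normalized} shows that $x_0(t)=O(1)$. By induction on $i$, it then gives $x_i(t)=O(2^{-is})$ for $i\leq j$, uniformly in $t$. The second inequality now gives $y(k)=O(k2^{-js})$. At level $k$ we have $\langle f_0\rangle_k=2^kN_k(T')$ and $\langle\chi\rangle_k=N_k(T')-N_k(T)$. We conclude that
\begin{equation}
\label{eq:upper}
    N_k(T)\leq N_k(T')=O(Z_s),\qquad N_k(T')-N_k(T)=O\left(k2^{-js}Z_s\right).
\end{equation}

\section{Lower bound for the contribution of distant edges}
\label{sec:lower}

For the lower bound we construct many chains that leave $T$. We first show that a chain of small deficiency has nearly the maximum number of extensions.

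\begin{lemma}
\label{lem:light}
Let $G$ be a $D$-anchored tree, let $0\leq s\leq t\leq k$, and let $0<\eta\leq1/k$. Suppose that $v_s\in V_s$ satisfies $\eps(v_s)+D^2\leq\eta2^s/10$. Then there are at least
\begin{equation*}
    \frac13\prod_{r=s}^{t-1}\Delta_r
\end{equation*}
chains $(v_s,\ldots,v_t)$ such that $\eps(v_r)\leq\eta2^r$ for all $s\leq r\leq t$.
\end{lemma}

\begin{proof}
Grow a random chain by setting $v_{r+1}=v_rv'$, where $v'$ is a uniformly chosen neighbor of $v_r$. Stop at level $t$, or as soon as the condition $\eps(v_r)\leq\eta2^r$ fails. While the condition holds, \eqref{eq:degree} gives
\begin{equation}
\label{eq:mindeg}
    \deg v_r\geq\left(1-\frac{1}{3k}\right)\Delta_r\geq2^r.
\end{equation}
Since $A\eps\leq2^rD^2$ on $V_r$, Lemma \ref{lem:neighbors} then yields
\begin{equation*}
    \E[\eps(v_{r+1})\mid v_r]\leq\eps(v_r)+\frac{\Delta_r\eps(v_r)+2^rD^2}{\deg v_r}\leq\left(2+\frac2k\right)\eps(v_r)+D^2.
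\end{equation*}
Hence the stopped process
\begin{equation*}
    Y_r=\left(\eps(v_r)+D^2\right)\left(2+\frac2k\right)^{-(r-s)}
\end{equation*}
is a non-negative supermartingale with $Y_s\leq\eta2^s/10$. If the condition fails at level $r$, then $Y_r\geq\eta2^s(1+1/k)^{-k}\geq\eta2^s/e$. By Markov's inequality, this happens with probability at most $e/10<1/2$.

By \eqref{eq:mindeg}, a chain on which the condition never fails is produced with probability at most
\begin{equation*}
    \left(1-\frac1{3k}\right)^{-k}\prod_{r=s}^{t-1}\Delta_r^{-1}\leq\frac32\prod_{r=s}^{t-1}\Delta_r^{-1}.
\end{equation*}
These probabilities sum to at least $1/2$, which proves the lemma.
\end{proof}

Next we need an operation that moves the start of a chain to a neighboring vertex. It is modeled on the way in which a regular vine is extended by a new variable, see \cite{BedfordCooke,MoralesNapoles}.

\begin{lemma}
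\label{lem:sprout}
Let $H$ be a subtree of $G$, let $(v_0,\ldots,v_t)$ be a chain in $H$, and let $u$ be a neighbor of $v_0$ outside $H$. Put $w_0=u$ and $w_{r+1}=v_rw_r$. Then $(w_0,\ldots,w_{t+1})$ is a chain in the tree $H+u$, and none of its elements belongs to $H$. Its top $w_{t+1}$ determines $(v_0,\ldots,v_t)$, and
\begin{equation}
\label{eq:sprout}
    \eps(w_{r+1})=\eps(u)+\eps(v_0)+\cdots+\eps(v_r).
\end{equation}
\end{lemma}

\begin{proof}
We show by induction that $w_r\sim v_r$ and $w_r\notin V_r(H)$. This holds for $r=0$. If it holds for $r$, then $w_{r+1}=v_rw_r$ is an element of level $r+1$ outside $V_{r+1}(H)$. For $r<t$, it therefore differs from $v_{r+1}$. The two share the half $v_r$, so they are adjacent.

From $w_{r+1}$ we recover $v_r$ as the half that lies in $V_r(H)$, and $w_r$ as the other half. Equation \eqref{eq:sprout} follows from additivity.
\end{proof}

We say that the new chain is obtained by \textit{sprouting to $u$}.

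Now let $T$, $T'$ and $j$ be as in Theorem \ref{thm:influence}, and write $\eps$ and $\eps'$ for the deficiencies in $T$ and $T'$. Note that $\eps'\leq\eps$ on all elements of $T$. Choose a path $u_0,\ldots,u_{j+1}$ in $T'$ such that $u_i$ has depth $i$, the vertex $u_j$ lies in $T$, and $u_{j+1}$ does not. This time we start at the level
\begin{equation*}
    s=\left\lceil\log_2\left(k(\log k)^{j+1}\right)\right\rceil,
\end{equation*}
so that $s^j=o(2^s/k)$. Fix a level $t$ with $s+j\leq t\leq k-1$. We build chains in four steps.

\begin{enumerate}
\item There are $2^sN_s(K)$ chains of length $s$ in $K$. Half of them start at the center, and by symmetry the others are shared equally among the four leaves. Thus, at least $2^sN_s(K)/8$ of them start at $u_0$. All their elements have deficiency $0$.

Sprout each of these chains successively to $u_1,\ldots,u_j$, taking $H=K+u_1+\cdots+u_{i-1}$ in the $i$-th step. We obtain distinct chains of length $s+j$ in $T$ that start at $u_j$. By \eqref{eq:sprout}, all deficiencies are $O(s^{i-1})$ after the $i$-th step. In the end, the deficiencies along each chain therefore sum to $O(s^j)$.

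\item Apply Lemma \ref{lem:light} in $T$ with $\eta=1/(20k)$. Each chain has at least $\frac13\prod_{r=s+j}^{t-1}\Delta_r$ extensions $(v_0,\ldots,v_t)$ in $T$ for which
\begin{equation*}
    \eps(v_0)+\cdots+\eps(v_t)\leq O(s^j)+\frac{2^{t+1}}{20k}.
\end{equation*}

\item Sprout each of these chains to $u_{j+1}$, taking $H=T$, and keep only the top $w$. We obtain distinct elements $w\in V_{t+1}(T')\setminus V_{t+1}(T)$, each of which has a half $v_t\in V_t(T)$. By \eqref{eq:sprout}, they satisfy
\begin{equation*}
    \eps'(w)+D^2\leq\frac{2^{t+1}}{10k}
\end{equation*}
for large $k$, uniformly in $t$.

\item By Lemma \ref{lem:light} in $T'$ with $\eta=1/k$, there are at least $\frac13\prod_{r=t+1}^{k-1}\Delta_r$ chains from each $w$ to level $k$. In front of such a chain we put any of the $2^t$ chains of length $t$ with top $v_t$.
\end{enumerate}

The outcome is a set of distinct chains of length $k$ in $T'$. Their number is at least
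\begin{equation*}
    \frac{2^sN_s(K)}{72}\cdot\frac{2^t}{\Delta_t}\prod_{r=s+j}^{k-1}\Delta_r
    =\frac{2^kZ_s}{72}\cdot\frac{2^t}{\Delta_t}\prod_{r=s}^{s+j-1}\Delta_r^{-1}
    \geq c_12^{k-js}Z_s,
\end{equation*}
where $c_1>0$ depends only on $D$ and $j$. Each of these chains stays in $T$ up to level $t$ and is outside $T$ from level $t+1$ on. In particular, different values of $t$ give different chains, and all tops lie in $V_k(T')\setminus V_k(T)$.

For large $k$ there are at least $k/2$ values of $t$, and every element of level $k$ is the top of exactly $2^k$ chains of length $k$. This proves the second of the following two bounds:
\begin{equation}
\label{eq:lower}
    N_k(T)\geq\frac13Z_s,\qquad N_k(T')-N_k(T)\geq\frac{c_1}{2}k2^{-js}Z_s.
\end{equation}
For the first, apply Lemma \ref{lem:light} in $T$ with $\eta=1/k$ to all elements of $V_s(K)$, and divide the number of chains by $2^{k-s}$.

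The levels $s$ in \eqref{eq:upper} and \eqref{eq:lower} are both $\log_2k+O(\log\log k)$. In both cases $2^{-js}$ is thus within a power of $\log k$ of $k^{-j}$. By \eqref{eq:Z}, the two values of $Z_s$ are within a power of $\log k$ of each other. Combining \eqref{eq:upper} and \eqref{eq:lower} proves Theorem \ref{thm:influence}.

\section{Peeling along the giant branch}
\label{sec:peel}

We now prove Theorem \ref{thm:compare}. Let $T_0=B_h(T')$, and regard it as a subtree of both $T'$ and $B_h(T)$. The embedding into $T$ must send the core to the core, so it preserves depths. Among the vertices of $B_h(T)$ outside $T_0$, choose one of smallest depth. It has a neighbor in $T_0$ of depth at most $h-1$. Applying Theorem \ref{thm:influence} to $T_0$ and $T$, we get
\begin{equation*}
    N_k(T)-N_k(T_0)\geq k^{2-h-o(1)}N_k(T_0).
\end{equation*}
In $T'$, on the other hand, only vertices of depth $h$ in $T_0$ can have a neighbor outside $T_0$. Either $T'=T_0$ or Theorem \ref{thm:influence} applies with $j=h$. In both cases,
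\begin{equation*}
    N_k(T')-N_k(T_0)\leq k^{1-h+o(1)}N_k(T_0).
\end{equation*}
Hence $N_k(T')<N_k(T)$ for large $k$, as claimed.

For Theorem \ref{thm:prob}, fix the trunks $F_1,\ldots,F_m$. Consider two trees $T$ and $T'$ with these trunks and with leaf numbers $(\ell_1,\ldots,\ell_m)$ and $(\ell'_1,\ldots,\ell'_m)$. Suppose that they have the same Graham sequence and that their first $i-1$ pieces agree. If $\ell_i'<\ell_i$, then $B_{i+1}(T')$ is obtained from $B_{i+1}(T)$ by deleting $\ell_i-\ell_i'$ leaves at $u_i$, because the leaves at $u_{i+1},\ldots,u_m$ have depth larger than $i+1$. This contradicts Theorem \ref{thm:compare}. The same holds if $\ell_i<\ell_i'$, so the $i$-th pieces agree as well.

By induction on $i$, at most one choice of leaf numbers gives a prescribed Graham sequence once the trunks are fixed. The probability that $\mathcal{T}_m$ has any prescribed sequence is therefore at most
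\begin{equation*}
    \sum_{F_1,\ldots,F_m}\prod_{i=1}^m\max_\ell p(F_i,\ell)=c^m.
\end{equation*}
Conditioning on one of the two copies and applying this bound to the other proves Theorem \ref{thm:prob}.

\subsection{Example: unary-binary trees}
\label{subsec:ub}

Consider a critical offspring distribution $(w_i)$ with bounded support and $w_0>0$. The piece next to the giant branch of a large conditioned Galton--Watson tree has the following limit distribution \cite[Section 4]{Olsson}. Its root has $i$ children with probability $(i+1)w_{i+1}$, and each child is the root of an independent Galton--Watson tree. For this distribution and large enough $D$, Theorem \ref{thm:prob} gives exponential decay whenever two different positive outdegrees are allowed. Indeed, two different stars then have positive probability, and they have the same trunk.

For unary-binary trees we have $w_0=w_1=w_2=1/3$, and we can take $D=6$. The piece is a single vertex with probability $1/3$ and a single edge with probability $2/9$. These two share their trunk. The remaining pieces have total probability $4/9$ and are equal to their trunks. Thus $c=1/3+4/9$, and two independent copies of $\mathcal{T}_m$ have the same Graham sequence with probability at most $(7/9)^m$.

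\section{Counting Graham sequences}
\label{sec:count}

To prove Theorem \ref{thm:count}, we use stars as pieces and let the length of the path vary. Put
\begin{equation*}
    D=\lceil\log_2n\rceil+3,\qquad M=n-5D+3.
\end{equation*}
Since $D\leq\log_2n+4$, we have $2^{M-2}\geq2^{n-19}n^{-5}$, so it suffices to show that $g_n\geq2^{M-2}$. This is trivial if $M\leq2$. We may therefore assume that $M>2$, which also ensures that $D\geq5$.

Let $\mathbf{b}=(b_1,\ldots,b_m)$ be a composition of $M$ with all parts at most $D-2$. Start from the anchor, and let $u_1$ be a leaf adjacent to the center of the core. For $i=1,\ldots,m$, attach $b_i$ new vertices to $u_i$ and call one of them $u_{i+1}$. The resulting tree $T(\mathbf{b})$ has $n$ vertices. It is $D$-anchored, since $u_i$ has degree $b_i+1<D$ for $i\leq m$.

If $\mathbf{b}$ and $\mathbf{b}'$ are different compositions of $M$, then neither is an initial segment of the other. Let $i$ be the first index at which they differ, say with $b_i'<b_i$. Then $B_{i+1}(T(\mathbf{b}'))$ is isomorphic to a proper subtree of $B_{i+1}(T(\mathbf{b}))$. By Theorem \ref{thm:compare}, the two trees have different Graham sequences.

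It remains to count these compositions. The $2^{M-1}$ compositions of $M$ correspond to the subsets of the $M-1$ gaps in a row of $M$ points. A part of size at least $D-1$ requires $D-2$ consecutive gaps to be left out. Since $2^{D-2}\geq2n$, the number of compositions with such a part is at most
\begin{equation*}
    M\,2^{M-1-(D-2)}\leq2^{M-2}.
\end{equation*}
At least $2^{M-2}$ compositions remain, which proves Theorem \ref{thm:count}.

The base $2$ is the best that Theorem \ref{thm:compare} can give on its own. Two trees to which it applies differ in their number of vertices at some depth, and there are fewer than $2^n$ ways to distribute $n$ vertices among the depths. Getting closer to Otter's constant would require telling apart different vertices of the same depth.

\end{document}
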